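\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Binary theta series and Atkin's conjecture on the cusp of $X_0^+(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we prove Atkin's conjecture that the cusp of $X_0^+(p)$ is a
Weierstrass point for every prime $p>389$. The required functions are
quotients of theta series of weight one by $\eta(\tau)\eta(p\tau)$. We then use
these functions to show that the Weierstrass weight of the cusp is at least a
constant multiple of $h\sqrt p\,\log p$, where $h$ is the class number of
$\mathbf Q(\sqrt{-p})$.
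\end{abstract}

\maketitle

\section{Introduction}

Let $q=e^{2\pi i\tau}$, where $\tau$ lies in the upper half-plane, and set
$$\eta(\tau)=q^{1/24}\prod_{k=1}^\infty(1-q^k).$$
For a positive definite integral form $Q=(a,b,c)=ax^2+bxy+cy^2$, set
$$\vartheta_Q(\tau)=\sum_{x,y=-\infty}^\infty q^{Q(x,y)}.$$
For a prime $p$, let $X_0^+(p)$ be the quotient of $X_0(p)$ by the involution
$\tau\mapsto-1/(p\tau)$, and let $g$ be its genus. This curve has one cusp,
$\infty$. A positive integer $k$ is a \emph{non-gap} if some function on
$X_0^+(p)$ has a pole of order $k$ at $\infty$ and no other pole, and is a
\emph{gap} otherwise. There are exactly $g$ gaps $k_1<\dots<k_g$, and the
\emph{weight} of the cusp is
$$\wt(\infty)=\sum_{j=1}^g(k_j-j).$$
The cusp is a \emph{Weierstrass point} if $\wt(\infty)>0$, that is, if some
non-gap is at most $g$. Equivalently, the Wronskian of a basis of the
holomorphic differentials vanishes at $\infty$.

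J.~Lehner and M.~Newman \cite{LN} and A.O.L.~Atkin \cite{Atkin} showed that
$\infty$ is a Weierstrass point of $X_0(n)$ for many $n$ with a square factor.
Atkin later proved that it is never a Weierstrass point of $X_0(p)$, and
A.P.~Ogg \cite{Ogg78} generalized this. On $X_0^+(p)$, Atkin found the opposite
behaviour. After examining the primes $p\le 883$, he wrote that this curve
``{\it almost always has a Weierstrass point at infinity}'' and conjectured that
it has one for all $p>389$. His words are recorded by W.A.~Stein \cite{Stein},
who verified the conjecture for $p<3000$. The conjecture is also stated by
S.~Treneer \cite[Section 1]{Treneer} in her study of the other Weierstrass
points of $X_0^+(p)$. We know of no earlier result which establishes it for
infinitely many primes.

In this article, we prove the conjecture.

\begin{Theorem}\label{main}
If $p>389$ is a prime, then $\infty$ is a Weierstrass point of $X_0^+(p)$.
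\end{Theorem}

For example, $X_0^+(479)$ has genus $8$, and a function which proves the
theorem in this case is
\begin{equation}\label{ex479}
\frac{\vartheta_{(10,1,12)}(\tau)-\vartheta_{(10,9,14)}(\tau)}
{2\eta(\tau)\eta(479\tau)}=q^{-8}+q^{-7}+q^{-6}+q^{-5}+2q^{-4}+\cdots.
\end{equation}
The idea of dividing a form of weight one by $\eta(\tau)\eta(p\tau)$ is not new.
It comes from the construction of modular equations for counting points on
elliptic curves, which was begun by Atkin; see F.~Morain \cite{Morain} and
N.D.~Elkies \cite{Elkies}. Images of $\eta(\tau)\eta(p\tau)$ under Hecke
operators are used as numerators by V.~M\"uller \cite[Section~5.3]{Mueller} (see
also \cite[Section 2]{Enge}). Our new observation is that binary theta series
supply at least as many such functions as the Riemann--Roch theorem guarantees.
If $\infty$ is not a Weierstrass point, then their initial coefficients must be
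linearly independent, and this forces too many primes to split in
$\mathbf Q(\sqrt{-p})$.

The proof does not use the tables of Atkin and Stein, and all the numerical work
in it can be checked by hand. It does use the following known values:
\begin{equation}\label{smallh}
\begin{gathered}
\text{an imaginary quadratic field of class number $1$, $2$ or $4$}\\
\text{has discriminant at least $-163$, $-427$ or $-1555$, respectively.}
\end{gathered}
\end{equation}
These are due to K.~Heegner, A.~Baker, H.M.~Stark and S.~Arno; see
\cite{Stark1}, \cite{Stark2} and \cite{Arno}.

The same functions show that the cusp is far from being an ordinary Weierstrass
point.

\begin{Theorem}\label{weight}
Let $h$ be the class number of $\mathbf Q(\sqrt{-p})$. There is an absolute
constant $c>0$ such that
\begin{equation}\label{wtbound}
\wt(\infty)\ge c\,h\sqrt p\,\log p
\end{equation}
for all primes $p>389$. In particular, $\wt(\infty)\gg_\epsilon p^{1-\epsilon}$
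for every $\epsilon>0$. Moreover, as $p\to\infty$, at least $(1/8-o(1))h$ of the
gaps exceed $g$.
\end{Theorem}

Our plan is the following. In Section 2, we attach a space of binary theta series
to $X_0^+(p)$ and bound its dimension from below. In Section 3, we construct
elements of this space which vanish to high order.

In Section 4, we prove Theorem \ref{main} for $p\ne397$, taking the residue
classes of $p$ modulo $24$ in turn.

In Section 5, we settle the prime $397$. Here we need one more form of weight
one, and it exists because the class number of $\mathbf Q(\sqrt{1191})$ is
divisible by $3$.

In Section 6, we prove Theorem \ref{weight}.

\section{Binary theta series and functions on $X_0^+(p)$}

From now on, $p>389$ is a prime, $K=\mathbf Q(\sqrt{-p})$, $h$ is the class number
of $K$ and $\chi$ is its quadratic character. The words \emph{split} and
\emph{inert} refer to $K$ unless another field is named. We write $\chi_d$ for the
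Kronecker symbol $\left(\frac d\cdot\right)$, and $[P]$ for $1$ or $0$ according
as the statement $P$ is true or false. Let
$$m=\frac{24}{\gcd(24,p+1)},\qquad N=\frac{m(p+1)}{24},\qquad B=N-mg,$$
and
$$\cN=\{n\in\mathbf Z\mid 0\le n<B,\ n\equiv N\pmod m\}.$$
Note that $m$ divides $12$ and that $\gcd(m,N)=1$.

The involution $\tau\mapsto-1/(p\tau)$ has $\nu$ fixed points on $X_0(p)$, where
$\nu=h$, $4h$ or $2h$ according as $p\equiv1\pmod4$, $p\equiv3\pmod8$ or
$p\equiv7\pmod8$ (see \cite{Ogg74}). The genus formula for $X_0(p)$ and the
Riemann--Hurwitz formula give
$$g=\frac{p+1}{24}+\frac12-\frac{1+\chi_{-4}(p)}8-\frac{1+\chi_{-3}(p)}6-\frac\nu4 .$$
From this we obtain the entries of Table 1.

\medskip
\begin{center}\textbf{Table 1: The values of $m$, $B$ and $|\cN|$}

\smallskip
\begin{tabular}{c|c|c|c|c}
$p \bmod 24$ & $m$ & $N\bmod m$ & $B$ & $|\cN|+1$\\ \hline
$1$ & $12$ & $1$ & $3h+1$ & $(h+4)/4$\\
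$5$ & $4$ & $1$ & $h-1$ & $(h+2)/4$\\
$7$ & $3$ & $1$ & $(3h-1)/2$ & $(h+1)/2$\\
$11$ & $2$ & $1$ & $2h-1$ & $h$\\
$13$ & $12$ & $7$ & $3h+1$ & $(h+2)/4$\\
$17$ & $4$ & $3$ & $h-1$ & $h/4$\\
$19$ & $6$ & $5$ & $6h-1$ & $h$\\
$23$ & $1$ & $0$ & $(h-1)/2$ & $(h+1)/2$
\end{tabular}
\end{center}
\medskip

If $Q$ has discriminant $-m^2p$, then $F=\vartheta_Q$ is a modular form of weight
one on $\Gamma_0(m^2p)$ with character $\chi$, and
\begin{equation}\label{Fricke}
F\!\left(-\frac1{m^2p\tau}\right)=-im\sqrt p\,\tau F(\tau)
\end{equation}
(see \cite[Section 4.9]{Miyake}). Let $\cM$ be the space of all modular forms
$F=\sum c(n)q^n$ of this weight, level and character which satisfy
\eqref{Fricke} and for which $c(n)=0$ unless $n\equiv N\pmod m$. Let $\Theta$ be
the subspace of those $F\in\cM$ that are linear combinations of series
$\vartheta_Q$ of discriminant $-m^2p$. The \emph{order} of $F\neq0$ is the least $n$
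with $c(n)\ne0$.

Euler's identity $2\eta(\tau)=\sum_x\chi_{12}(x)q^{x^2/24}$ and the relation
$$\chi_{12}(xy)=\sum_{b\bmod 12}\chi_{12}(b)\,[x\equiv by\ (\mathrm{mod}\ 12)]$$
give the classical formula
$$E(\tau):=\eta(m\tau)\eta(mp\tau)
=\tfrac12\left(\vartheta_{(6m,m,N)}-\vartheta_{(6m,5m,N+m)}\right).$$
Hence $E\in\Theta$, and $E$ has order $N$.

\begin{Theorem}\label{quotient}
Let $F\in\cM$ have order $n$, and suppose that $F$ is not a multiple of $E$. Then
$(N-n)/m$ is a non-gap. If $n\ge B$, then $\infty$ is a Weierstrass point of
$X_0^+(p)$.
\end{Theorem}

\begin{proof}
The quotient $F/E$ is holomorphic on the upper half-plane. It is invariant under
$\Gamma_0(m^2p)$, under $\tau\mapsto-1/(m^2p\tau)$ and under
$\tau\mapsto\tau+1/m$. Therefore
$$\Phi(\tau)=\frac{F(\tau/m)}{\eta(\tau)\eta(p\tau)}$$
is invariant under $\Gamma_0(p)\cap\Gamma(m)$, under $\tau\mapsto-1/(p\tau)$ and
under $\tau\mapsto\tau+1$. The last two substitutions show that it is also
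invariant under $\tau\mapsto\tau/(p\tau+1)$. Since $p$ is prime to $m$, the
matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$ generate
$\mathrm{SL}_2(\mathbf Z/m\mathbf Z)$. Thus $\Phi$ is invariant under
$\Gamma_0(p)$, and it is a nonconstant function on $X_0^+(p)$ with no pole away
from $\infty$. Its expansion begins with $q^{-(N-n)/m}$. Finally, $n\ge B$ means
that $(N-n)/m\le g$.
\end{proof}

\begin{Theorem}\label{dimension}
The dimension of $\Theta$ is at least $|\cN|+1$.
\end{Theorem}

\begin{proof}
Let $G$ be the class group of primitive positive forms of discriminant $-m^2p$.
The facts about $G$ which we use can be found in \cite[Sections 7--9]{Cox}. The
corresponding order of $K$ has conductor $m$ if $p\equiv3\pmod4$ and conductor
$m/2$ if $p\equiv1\pmod4$. The conductor divides $6$ and has the same prime
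factors as $m$. The map from $G$ onto the class group of $K$ has kernel
$G_2\times G_3$, where
$G_\ell\cong(\mathcal O_K/\ell)^*/(\mathbf Z/\ell)^*$ if $\ell\mid m$, and
$G_\ell=1$ otherwise. If $3\mid m$, then $3$ is inert and
$G_3=\langle\gamma\rangle$ is cyclic of order $4$; otherwise we put $\gamma=1$. If
$2\mid m$, then $G_2$ has order $3$ for $p\equiv3\pmod 8$ and order $2$ for
$p\equiv1\pmod4$.

The norm induces a surjective homomorphism
$\rho:G\to(\mathbf Z/m\mathbf Z)^*$, and every value of $Q$ that is prime to $m$
is congruent to $\rho(Q)$. The map $\rho$ is trivial on $G_2$. If $3\mid m$, then
$\rho(\gamma)\equiv2\pmod3$ and $\rho(\gamma)\equiv1\pmod{m/3}$.

Let $V$ be the space of functions $w:G\to\mathbf C$ which vanish outside
$\rho^{-1}(N)$ and whose sum over each coset of $G_\ell$ is zero, for every prime
$\ell\mid m$. For $\ell=3$ the latter condition says that
$w(\gamma^2Q)=-w(Q)$. We claim that
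\begin{equation}\label{Fw}
\sum_{Q\in G}w(Q)\vartheta_Q\in\Theta\qquad(w\in V).
\end{equation}
If $n$ is prime to $m$, then the coefficient of $q^n$ in \eqref{Fw} vanishes
unless $n\equiv N\pmod m$. Suppose next that a prime $\ell$ divides both $m$ and
$n$. Each class $Q$ contains a form $(a,\ell b,\ell^2c)$ with $\ell\nmid a$, and
$Q'=(a,b,c)$ represents the image of $Q$ in $G/G_\ell$, which is the class group
of discriminant $-m^2p/\ell^2$. If $Q(x,y)=n$, then $\ell\mid x$ and
$Q'(x/\ell,y)=n/\ell^2$, and conversely. So the number of representations of $n$
by $Q$ depends only on the coset $QG_\ell$, and the coefficient of $q^n$ in
\eqref{Fw} is zero. This proves the claim.

Each class $Q$ represents a prime not dividing $mp$, and this prime is represented
only by $Q$ and $Q^{-1}$. Hence $w\mapsto\sum w(Q)\vartheta_Q$ is injective on the
space $V^+$ of even functions in $V$, that is, those with $w(Q^{-1})=w(Q)$. It
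remains to show that $\dim V^+$ is the number in the last column of Table 1.

First let $p\equiv3\pmod4$. Then $h$ is odd and $G=G_3\times H$, where $H$ has odd
order, $G_2\subset H$ and $\rho(H)=1$. Let $U$ be the space of all functions on
$H$ if $m$ is odd, and the span of the characters of $H$ that are nontrivial on
$G_2$ if $m$ is even. In the first case, the even functions in $U$ form a space of
dimension $(h+1)/2$. In the second case, the even functions and the odd functions
in $U$ each form a space of dimension $h$. If $3\nmid m$, then $V=U$. If
$3\mid m$, then the elements of $V$ are given by
$$w(\gamma^jQ)=u(Q),\qquad w(\gamma^{j+2}Q)=-u(Q)\qquad(Q\in H),$$
where $u\in U$, and where $j=0$ for $p\equiv7\pmod{24}$ and $j=1$ for
$p\equiv19\pmod{24}$. Such a function is even precisely when $u$ is even (for
$j=0$) or odd (for $j=1$). Therefore $\dim V^+=(h+1)/2$ for $p\equiv7\pmod8$ and
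$\dim V^+=h$ for $p\equiv3\pmod8$, as required.

Now let $p\equiv1\pmod4$. Put $p'=m^2p/16$, which is $p$ or $9p$, and let $\delta$
be the class of $(8,4,(p'+1)/2)$. The image of $\delta$ in $G/G_2$ is the class of
$(2,2,(p'+1)/2)$, which has order $2$. The form defining $\delta$ is reduced and
not ambiguous, so $\delta^2$ generates $G_2$. The image of $\delta$ in the class
group of $K$ is the class of the prime above $2$, which is the only element of
order $2$ in that group. Hence
\begin{equation}\label{twotorsion}
\{Q\in G\mid Q^2\in G_2\times G_3\}=\langle\delta\rangle\times\langle\gamma\rangle .
\end{equation}
Also $\rho(\delta)\equiv(p+1)/2\pmod4$, and $\rho(\delta)\equiv2\pmod3$ if
$3\mid m$.

Let $C=\langle\delta^2,\gamma^2\rangle$, and let $s$ be the character of $C$ with
$s(\delta^2)=-1$ and, if $3\mid m$, $s(\gamma^2)=-1$. Then $V$ consists of the
functions on $\rho^{-1}(N)$ with $w(aQ)=s(a)w(Q)$ for $a\in C$. It has a basis
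indexed by the cosets of $C$ in $\rho^{-1}(N)$. Since $|G|=2h$ for $m=4$ and
$|G|=8h$ for $m=12$, we find that $\dim V=h/2$. The trace of $Q\mapsto Q^{-1}$ on
$V$ is the sum of $s(Q^2)$ over those cosets $QC$ for which $Q^2\in C$. By
\eqref{twotorsion}, these cosets are represented by those of
$1,\delta,\gamma,\delta\gamma$ that lie in $\rho^{-1}(N)$, the last two being
omitted when $m=4$. For
$$p\equiv1,\ 5,\ 13,\ 17\pmod{24},$$
the sets of representatives are $\{1,\delta\gamma\}$, $\{1\}$, $\{\delta\gamma\}$
and $\emptyset$, and the traces are $2$, $1$, $1$ and $0$. Thus $\dim V^+$ is
$(h+4)/4$, $(h+2)/4$, $(h+2)/4$ and $h/4$, respectively.
\end{proof}

We end this section with a property of the coefficients. Let $r\nmid m$ be an
inert prime and let $Q$ have discriminant $-m^2p$. Then $r\mid Q(x,y)$ only if $r$
divides both $x$ and $y$. Hence every $\sum c(n)q^n\in\Theta$ satisfies
\begin{equation}\label{inert}
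c(n)=c(n/r^2)\qquad\text{whenever } r\mid n,
\end{equation}
where $c(n/r^2)=0$ if $r^2\nmid n$.

\section{Theta series which vanish to high order}

The series in our first theorem are refinements of the images of $E$ under Hecke
operators, which were mentioned in the introduction.

\begin{Theorem}\label{family}
Let $a\equiv1\pmod m$. Suppose either that $a\in\{2,3,4,9\}$, or that
$\gcd(a,6)=1$ and $1<a\le\sqrt{6p}$. Let $b$ be an integer with
\begin{equation}\label{bcond}
\gcd(b,6)=1\qquad\text{and}\qquad 24a\mid m(b^2+p).
\end{equation}
Let $S$ be the set of all solutions $\beta$ of \eqref{bcond}, subject to
$\beta\equiv b\pmod a$ when $\gcd(a,6)=1$, and let $x$ be the least value of
$|\beta|$ on $S$. Then $\Theta$ contains a form of order
$$\frac{m(p+x^2)}{24a}<N.$$
If $\gcd(a,6)=1$, then $x<2a$.
\end{Theorem}

\begin{proof}
Suppose that $\gcd(a,6)=1$. Every $\beta\equiv b\pmod a$ that is prime to $6$ lies
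in $S$. The interval $(-2a,2a)$ contains two odd integers congruent to $b$ modulo
$a$. They differ by $2a$, so one of them is prime to $3$, and $x<2a$. For $a=2$,
$3$ and $4$, the number $x$ lies in $\{1,5\}$, $\{1,5,7\}$ and $\{1,5,7,13\}$,
respectively, and for $a=9$ we have $x<27$. In all cases $x^2<(a-1)p$, which gives
the inequality in the theorem.

The set $S$ is a union of classes modulo $12a$. Let
$$F=\sum_{\beta\in S\bmod 12a}\chi_{12}(\beta)
\sum_{u\equiv\beta v\,(\mathrm{mod}\,12a)}q^{m(u^2+pv^2)/(24a)}.$$
The inner sum is the theta series of the form
\begin{equation}\label{Qbeta}
\left(6ma,\ m\beta,\ \frac{m(\beta^2+p)}{24a}\right),
\end{equation}
whose discriminant is $-m^2p$. For $\ell=2$ or $3$, changing the sign of the
$\ell$-primary component of $\beta$ modulo $12a$ preserves $S$ and reverses the
sign of $\chi_{12}(\beta)$. Hence the terms with $v=0$ cancel. If $\ell\nmid a$ and
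$\ell\mid v$, then this operation does not change $\beta v$ modulo $12a$. So the
terms with $\ell\mid v$ also cancel whenever $\ell\nmid a$.

In the terms that remain, $v$ is prime to $m$. Their exponents are therefore
congruent modulo $m$ to the last coefficient of \eqref{Qbeta}. That coefficient is
congruent to $N$, because $a\equiv1\pmod m$ and $\beta^2\equiv1\pmod{24}$. Thus
$F\in\Theta$.

The terms with $v=\pm1$ contribute
$$2\sum_{\beta\in S}\chi_{12}(\beta)q^{m(\beta^2+p)/(24a)},$$
and since $\chi_{12}$ is even, this sum has order $m(p+x^2)/(24a)$. If
$\gcd(a,6)=1$, then the other terms have $|v|\ge5$, while $x^2<4a^2\le24p$.
Otherwise they have $|v|\ge2$, while $x^2<3p$. In both cases their exponents are
larger.
\end{proof}

The value $a=5$ is excluded from Theorem \ref{family} when $3\mid m$. The next
theorem provides a substitute.

\begin{Theorem}\label{five}
Suppose that $p\equiv1\pmod3$ and that $5$ splits. Choose $x\in\{3,9\}$ with
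$5\mid p+x^2$. Then $\Theta$ contains a form of order $m(p+x^2)/120<N$.
\end{Theorem}

\begin{proof}
Let
$$F=\sum_{u\equiv xv\,(\mathrm{mod}\,5)}\chi_{-4}(uv)
\left([3\mid u]-[3\mid v]\right)q^{m(u^2+pv^2)/120}.$$
Since
$$\chi_{-4}(uv)=[u\equiv v\ (\mathrm{mod}\ 4)]-[u\equiv -v\ (\mathrm{mod}\ 4)],$$
this is a signed sum of four theta series, each taken over a sublattice of index
$60$ in $\mathbf Z^2$. On each sublattice $u^2\equiv v^2\pmod8$, and $3\mid m$, so
$m(u^2+pv^2)/120$ takes integer values there. Its discriminant is
$-4p\cdot60^2(m/120)^2=-m^2p$.

In a nonzero term of $F$, the integers $u$ and $v$ are odd and exactly one of them
is divisible by $3$. Then $u^2+pv^2\equiv5(p+1)\pmod{24}$, and the exponent is
congruent to $N$ modulo $m$. Hence $F\in\Theta$. The least exponent comes from
$(u,v)=\pm(x,1)$, and its coefficient is $2\chi_{-4}(x)$.
\end{proof}

When $a$ is a power of a split prime, a solution of \eqref{bcond} exists, and the
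number $x$ in Theorem \ref{family} does not depend on it. In this case we write
\begin{equation}\label{na}
n_a=\frac{m(p+x^2)}{24a}
\end{equation}
for the order given by Theorem \ref{family}. For $a=5$ and $p\equiv1\pmod3$, we use
the same notation for the order given by Theorem \ref{five}. Note that
$n_a\equiv N\pmod m$.

\section{Atkin's conjecture for $p\neq397$}

Throughout this section, we suppose that $\infty$ is \emph{not} a Weierstrass point
of $X_0^+(p)$. We first derive three consequences.

\begin{Theorem}\label{criteria}
Under this hypothesis, the following hold.
\begin{enumerate}
\item[(i)] Every prime factor of a positive element of $\cN$ splits.
\item[(ii)] If a form in $\Theta$ has order $n<N$, then $n\in\cN$. In particular,
every positive $n\le n_a$ with $n\equiv N\pmod m$ is a product of split primes.
\item[(iii)] Let $a$ and $x$ be as in \eqref{na}. If $0<t<p$ and
$t\equiv-x^2\pmod{24a}$, then $\chi(t)=-1$.
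\end{enumerate}
\end{Theorem}

\begin{proof}
Part (ii) follows from Theorem \ref{quotient} and part (i). To prove (i), consider
the map $\Theta\to\mathbf C^{\cN}$ that sends $\sum c(n)q^n$ to
$(c(n))_{n\in\cN}$. By Theorem \ref{quotient}, its kernel is $\mathbf CE$. By
Theorem \ref{dimension}, it is therefore surjective. A positive $n\in\cN$ is prime
to $mp$, so a prime factor $r$ of $n$ is not ramified. Suppose that $r$ is inert.
As $r^2\equiv1\pmod m$, the number $n/r^2$ lies in $\cN$ if it is an integer. Then
\eqref{inert} contradicts the surjectivity.

For (iii), let
$$n=\frac{m(p-t)}{24a}=n_a-\frac{m(x^2+t)}{24a}.$$
By (ii), $\chi(n)=\chi(n_a)=1$. If $p\equiv3\pmod4$, then $\chi$ is the Legendre
symbol modulo $p$. If $p\equiv1\pmod4$, then $\chi$ is this symbol multiplied by
$\chi_{-4}$, and $n\equiv n_a\pmod4$. In both cases $n/n_a\equiv-t/x^2$ is a square
modulo $p$. For $p\equiv3\pmod4$, this gives $\chi(t)=-1$. For $p\equiv1\pmod 4$,
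it gives $\left(\frac tp\right)=1$, and $\chi(t)=-1$ because $t\equiv3\pmod4$.
\end{proof}

We now obtain a contradiction in each residue class modulo $24$. Parts (ii) and
(iii) of Theorem \ref{criteria} will give a small upper bound for $p$, and (i) and
(ii) will eliminate the primes below that bound. Recall that an odd prime $r\ne p$
splits exactly when $-p$ is a square modulo $r$. In particular, $5$ splits exactly
when $p\equiv\pm1\pmod5$.

Let $R(a)$ be the number of solutions of $b^2\equiv-p\pmod a$. This function is
multiplicative, $R(2)=1$, and $R(r^k)=2$ for an odd split prime $r$. If
$p\equiv1\pmod4$ and $a<\sqrt p$, then each solution gives a reduced form
$(a,2b,c)$ of discriminant $-4p$. Hence
\begin{equation}\label{hlower}
h\ge\sum_{a<\sqrt p}R(a)\qquad(p\equiv1\ (\mathrm{mod}\ 4)).
\end{equation}

\subsection{Case $p\equiv23\pmod{24}$}\quad\medskip

Here $m=1$, the prime $2$ splits, and $n_2=(p+x^2)/48$ with $x=1$ or $5$. We apply
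(iii) with $t=11\cdot13$ or $t=7\cdot17$, respectively. It follows that one of
$7,11,13,17$ is inert. By (ii), $n_2\le16$, and so $p<768$. Since $n_2>8$, both $5$
and $7$ split. The primes in this range for which $5$ splits are
$$431,\ 479,\ 599,\ 719,$$
and $7$ is inert for $431$ and $599$. For $p=719$, we have $n_2=15$, and $11$ is
inert. This contradicts (ii).

Let $p=479$. The reduced forms of discriminant $-479$ are the principal form and
twelve pairs $(a,\pm b,c)$, with $a=2,3,4,5,6,6,7,8,9,10,10,11$. So $h=25$ and
$B=12$. The numerator in \eqref{ex479} lies in $\Theta$ and has order $12<N=20$.
This again contradicts (ii).

\subsection{Case $p\equiv11\pmod{24}$}\quad\medskip

Here $m=2$, the prime $3$ splits, and $n_3=(p+x^2)/36$ with $x=1$, $5$ or $7$. The
corresponding values $t=11\cdot13$, $7\cdot17$ and $5\cdot19$ show that
$n_3\le17$, so that $p<612$. Since $n_3\ge11$, the primes $5$, $7$ and $11$ split.
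In this range, $5$ splits only for $p=419$ and $p=491$. But $11$ is inert for $419$,
and $7$ is inert for $491$.

\subsection{Case $p\equiv7\pmod{24}$}\quad\medskip

Here $m=3$, the prime $2$ splits, and $n_4=(p+x^2)/32$ with $x=1$, $5$, $7$ or $13$.
The corresponding values of $t$ are $5\cdot19$, $5\cdot7\cdot13$, $11\cdot13$ and
$7\cdot17$. If $n_4\ge34$, then $p>t$, and $7,10,13,19,22,34$ lie in $\cN$. All
prime factors of $t$ then split, contrary to (iii). Hence $n_4\le31$ and $p<992$.
Since $n_4>12$, both $5$ and $7$ split. The primes in this range for which $5$
splits are
$$439,\ 631,\ 751,\ 919,\ 991,$$
and $7$ splits only for $439$.

Let $p=439$. There are seven pairs of reduced forms $(a,\pm b,c)$ of discriminant
$-439$, with $a=2,4,5,7,8,10,10$, besides the principal form. So $h=15$, $B=22$ and
$N=55$. Consider
$$F=\vartheta_{(45,3,22)}-\vartheta_{(45,33,28)}.$$
Both forms have discriminant $-9\cdot439$. The terms with $3\mid y$ cancel, because
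$(45,9,198)$ and $(45,99,252)$ are equivalent. All other exponents are congruent to
$1$ modulo $3$. Hence $F\in\Theta$. Its order is $22$, which contradicts (ii).

\subsection{Case $p\equiv19\pmod{24}$}\quad\medskip

Here $m=6$, and $h\ge3$ by \eqref{smallh}. Thus $5\in\cN$, and $5$ splits. We have
$n_5=(p+x^2)/20$ with $x=3$ or $9$, and we take $t=9\cdot7\cdot17$ or $t=9\cdot71$,
respectively. If $n_5\ge71$, then $p>t$ and $17,35,71\in\cN$, so that $\chi(t)=1$.
Hence $n_5\le65$ and $p<1300$. Since $n_5\ge23$, the primes $11$, $17$ and $23$
split. The primes in this range for which $5$ splits are
$$499,\ 571,\ 619,\ 691,\ 739,\ 811,\ 859,\ 1051,\ 1171,\ 1291.$$
Of these, $11$ splits only for $571$, $739$, $811$ and $1051$. But $17$ is inert for
$571$, $811$ and $1051$, and $23$ is inert for $739$.

\subsection{Case $p\equiv5\pmod{24}$}\quad\medskip

Here $m=4$ and $3$ splits. Since $n_9>p/54>7$, the prime $5$ splits. We have
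$n_5=(p+x^2)/30$ with $x=1$ or $7$, and we take $t=7\cdot17$ or $t=19\cdot29$. If
$n_5\ge57$, then $p>t$ and $17,21,29,57\in\cN$, so that $\chi(t)=1$. Hence
$n_5\le53$ and $p<1590$. Since $n_5\ge13$, the prime $13$ splits. The primes in this
range for which $5$ splits are
$$461,\ 509,\ 701,\ 821,\ 941,\ 1061,\ 1109,\ 1181,\ 1229,\ 1301,$$
and $13$ splits only for $701$, $1109$ and $1301$. For $p=701$, we have $n_5>21$,
and $7$ is inert. For the other two, we have $n_5>33$, and $11$ is inert.

\subsection{Case $p\equiv17\pmod{24}$}\quad\medskip

Again $m=4$ and $3$ splits. Since $n_9>7$, we have $n_9\ge11$, and both $7$ and $11$
split. This excludes $p=401$, so $p\ge449>21^2$. The terms
$a=1,2,3,6,7,9,11,14,18,21$ in \eqref{hlower} give $h\ge20$. Therefore $15\in\cN$,
and $5$ splits.

We have $n_5=(p+x^2)/30$ with $x=1$ or $7$, and we take $t=7\cdot17$ or $t=71$. If
$n_5\ge71$, then $7,51,71\in\cN$, so that $\chi(t)=1$. Hence $n_5\le67$ and
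$p<2010$. The primes in this range for which $5$ and $7$ split are
$$521,\ 761,\ 881,\ 929,\ 1049,\ 1361,\ 1601,\ 1721,\ 1889,$$
and $11$ splits only for $761$, $1361$, $1601$ and $1889$. For these four primes,
$n_5>23$. But $19$ is inert for $761$ and $1601$, and $23$ is inert for $1361$ and
$1889$.

\subsection{Case $p\equiv1\pmod{24}$}\quad\medskip

Here $m=12$ and $4\mid h$. Since $4p>1555$, we have $h\ge8$ by \eqref{smallh}. Thus
$13\in\cN$, and $13$ splits. Then $n_{13}>p/26>13$, so $n_{13}\ge25$, and $5$ splits.

We have $n_5=(p+x^2)/10$ with $x=3$ or $9$, and we take $t=9\cdot7\cdot17$ or
$t=9\cdot31$. If $n_5\ge217$, then $p>t$ and $49,85,217\in\cN$, so that
$\chi(t)=1$. Hence $n_5\le205$ and $p<2050$. Since $n_5\ge49$, the prime $7$ splits.
The primes in this range for which $5$ and $7$ split are
$$409,\ 601,\ 769,\ 1249,\ 1321,\ 1489,\ 1609,$$
and $13$ splits only for $601$, $1249$ and $1609$. For the last two, $n_5>61$. But
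$61$ is inert for $1249$, and $37$ is inert for $1609$.

Let $p=601$. The reduced forms of discriminant $-2404$ are $(1,0,601)$, $(2,2,301)$
and nine pairs $(a,\pm b,c)$, with $a=5,7,10,11,13,14,19,22,25$. So $h=20$ and
$B=61$. Since $n_5=61$, this contradicts (ii).

\subsection{Case $p\equiv13\pmod{24}$, $p\ne397$}\quad\medskip

Here $m=12$, $p\ge421$ and $h\equiv2\pmod4$. By \eqref{smallh}, $h\ge6$. Thus
$7\in\cN$, and $7$ splits.

Suppose first that $5$ splits. Then $n_5=(p+x^2)/10\ge43$, and so $31$ splits. If
$x=9$, then $t=9\cdot31$ contradicts (iii). If $x=3$ and $n_5\ge79$, then
$t=9\cdot79$ contradicts (iii). There remain $p=10n_5-9=421$, $541$ and $661$. But
$7$ is inert for $421$ and $541$, and $31$ is inert for $661$.

Suppose next that $5$ is inert. Then $55\notin\cN$. As $49\le\sqrt{6p}$, Theorem
\ref{family} applies with $a=49$, and $n_{49}=(p+x^2)/98\le43$. Hence $p<4214$. The
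conditions at $5$ and $7$ say that
$$p\equiv13,\ 157,\ 397,\ 493,\ 517\text{ or }733\pmod{840},$$
and the primes that remain are
\begin{gather*}
733,\ 853,\ 997,\ 1237,\ 1693,\ 2677,\ 2917,\\
3037,\ 3253,\ 3373,\ 3517,\ 3853,\ 3877,\ 4093.
\end{gather*}
For all of them $n_{49}>7$, so $19$ must split. This leaves
$$1237,\ 1693,\ 2917,\ 3373,\ 3517,\ 3853,\ 4093.$$
For the last four, $n_{49}>31$, and $31$ is inert. For the first three we use
\eqref{hlower} and $B=3h+1$.

If $p=1237$, then $17$ splits, and $a=1,2,7,14,17,19,34$ give $h\ge12$. If $p=1693$,
then $11$ splits, and $a=1,2,7,11,14,19,22$ give $h\ge12$. In both cases
$31\in\cN$, but $31$ is inert. If $p=2917$, then $11$ and $31$ split, and
$a=1,2,7,11,14,19,22,31,38$ give $h\ge16$. So $43\in\cN$, but $43$ is inert.

\medskip
This proves Theorem \ref{main} for all $p\ne397$.

\begin{Remark}{\rm
For $p=389$, one has $h=22$ and $\cN=\{1,5,9,13,17\}$. The primes $3$, $5$, $13$
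and $17$ all split, so no relation \eqref{inert} is available. This agrees with
the bound $389$ found by Atkin.}
\end{Remark}

\section{The field $\mathbf Q(\sqrt{1191})$ and the prime $397$}

Let $p=397$. Then $m=12$, $h=6$ and $\cN=\{7\}$. Since $7$ splits, the method of
Section 4 gives no contradiction. We will instead enlarge $\Theta$. We use the
phenomenon, first noticed by E.~Hecke \cite{Hecke}, that a form of weight one can
arise both from an imaginary and from a real quadratic field.

We need two standard facts. The first is Hecke's theorem (see
\cite{Serre} and \cite[Section 4.8]{Miyake}). Let $\sigma$ be an odd irreducible
Galois representation induced from a character $\lambda$ of a quadratic field, and
let $M$ be its conductor. Then $L(s,\sigma)$ is the Dirichlet series of a newform
$f$ of weight one, level $M$ and character $\det\sigma$, and
\begin{equation}\label{root}
f\!\left(-\frac1{M\tau}\right)=-iW(\lambda)\sqrt M\,\tau\,\bar f(\tau).
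\end{equation}
Here $W(\lambda)$ is the root number, and $\bar f$ has the complex conjugate
coefficients. The second fact (see \cite{Tate}) is that if $\xi$ is unramified at
all places, then
\begin{equation}\label{twist}
W(\lambda\xi)=\xi(\mathfrak f\mathfrak d)W(\lambda),
\end{equation}
where $\mathfrak f$ is the conductor of $\lambda$ and $\mathfrak d$ is the different.

\begin{Theorem}\label{extra}
If $p=397$, then $\cM\ne\Theta$.
\end{Theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{dimension}. Since
$h\equiv2\pmod4$, the Sylow $2$-subgroup of $G$ is the group
$\langle\delta\rangle\times\langle\gamma\rangle$ in \eqref{twotorsion}. Let $\psi$
be the character of $G$ of order $4$ with $\psi(\delta)=\psi(\gamma)=i$. Then
$\psi^2=\chi_{-3}\circ\rho$. We regard $\psi$ as a ring class character of $K$, and
we put $\sigma=\Ind\psi$. This representation is irreducible and has determinant
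$\chi$.

Let $\varepsilon$ run over the four Dirichlet characters modulo $12$. The
representation $\sigma\otimes\varepsilon$ is induced from
$\psi_\varepsilon=\psi\cdot(\varepsilon\circ\rho)$. This character takes the value
$-1$ at $\delta^2$ and at $\gamma^2$, so its conductor is $6\mathcal O_K$. Hence
$\sigma\otimes\varepsilon$ has conductor $144p$, and its Euler factors at $2$ and
$3$ are trivial. Its newform is
$\frac12\sum_Q\psi_\varepsilon(Q)\vartheta_Q$, which has real coefficients and
satisfies \eqref{Fricke}. So the root number of $\sigma\otimes\varepsilon$ is $1$.

We have $\sigma\otimes\chi\cong\sigma$ and
$\sigma\otimes\chi_{-3}\cong\Ind\psi^{-1}\cong\sigma$. Therefore $\sigma$ is also
induced from a character $\lambda$, of $2$-power order, of the field
$L=\mathbf Q(\sqrt{1191})$ that belongs to $\chi\chi_{-3}$. Write
$\lambda_\varepsilon$ for the product of $\lambda$ and $\varepsilon$ composed with
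the norm from $L$. By the previous paragraph, $W(\lambda_\varepsilon)=1$, and
$\lambda_\varepsilon$ is ramified at the primes above $2$ and $3$.

The polynomial
\begin{equation}\label{cubic}
X^3+X^2-12X+6
\end{equation}
is irreducible modulo $5$ and modulo $11$. Its discriminant is $4764$, which is the
discriminant of $L$. So its splitting field is an unramified cyclic cubic extension
of $L$. Let $\xi$ be a character of order $3$ belonging to this extension, and let
$\sigma'=\Ind(\lambda\xi)$. The character $\lambda\xi$ differs from its conjugate
over $\mathbf Q$, because $\lambda$ does and the orders of $\lambda$ and $\xi$ are
coprime. So $\sigma'$ is irreducible. Since $\xi$ is unramified and trivial on
rational ideals, $\sigma'\otimes\varepsilon=\Ind(\lambda_\varepsilon\xi)$ has
conductor $144p$, determinant $\chi$, and trivial Euler factors at $2$ and $3$.
Thus, if $L(s,\sigma')=\sum c(n)n^{-s}$, then the newform of
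$\sigma'\otimes\varepsilon$ is
$$f_\varepsilon=\sum_{n=1}^\infty\varepsilon(n)c(n)q^n.$$

The conductor of $\lambda_\varepsilon$ and the different of $L$ involve only the
primes above $2$, $3$ and $397$. These are ramified in $L$, so their squares are
principal, and $\xi$ takes the value $1$ on them. By \eqref{twist},
$W(\lambda_\varepsilon\xi)=1$. Moreover, the complex conjugate of $\sigma'$ is
$\sigma'\otimes\chi\cong\sigma'\otimes\chi_{-3}$, because $\sigma'$ is induced from
$L$. Hence \eqref{root} becomes
$$f_\varepsilon\!\left(-\frac1{144p\tau}\right)
=-12i\sqrt p\,\tau f_{\varepsilon\chi_{-3}}(\tau).$$
Since $\chi_{-3}(7)=1$, it follows that
$$F=\frac14\sum_\varepsilon\varepsilon(7)f_\varepsilon
=\sum_{n\equiv7\,(\mathrm{mod}\,12)}c(n)q^n$$
satisfies \eqref{Fricke}. Therefore $F\in\cM$.

Finally, let $r=5$ or $11$. Then $\chi(r)=\chi_{-3}(r)=-1$, so $r$ is inert in $K$
and splits in $L$ as $\mathfrak r\mathfrak r'$. The coefficient of $r^{-s}$ in
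$L(s,\sigma)$ is zero, which means that
$\lambda(\mathfrak r')=-\lambda(\mathfrak r)$. Hence
$$c(r)=\lambda(\mathfrak r)\left(\xi(\mathfrak r)-\xi(\mathfrak r)^{-1}\right).$$
This is nonzero, because $\xi(\mathfrak r)\ne1$ by the irreducibility of
\eqref{cubic} modulo $r$. So the coefficient $c(55)=c(5)c(11)$ of $F$ is nonzero.
By \eqref{inert}, $F\notin\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section 4, only $p=397$ remains. Theorems \ref{dimension} and \ref{extra} give
$\dim\cM\ge|\cN|+2$. The forms in $\cM$ whose coefficients vanish on $\cN$ therefore
make up a space of dimension at least $2$. One of them is not a multiple of $E$, and
Theorem \ref{quotient} applies to it.
\end{proof}

\section{The Weierstrass weight of the cusp}

In this section, we use two analytic results (see \cite[Chapters 5 and 12]{IK}). The
first is Siegel's bound $L(1,\chi)\gg_\epsilon p^{-\epsilon}$. The second is the
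theorem of D.A.~Burgess \cite{Burgess}: for each $\epsilon>0$ there is an $\omega>0$
such that the sum of the Legendre symbol modulo $p$ over any $Z\ge p^{1/4+\epsilon}$
consecutive integers is $O_\epsilon(Zp^{-\omega})$. The same estimate then holds for
the sum of $\chi$ over $Z$ consecutive terms of a reduced residue class modulo $m$ or
modulo $12$. We also recall that $h\asymp\sqrt p\,L(1,\chi)\ll\sqrt p\log p$.

\begin{proof}[Proof of Theorem \ref{weight}]
We begin with the last assertion. Suppose that $\chi(n)=-1$ for exactly $k$ elements
$n$ of $\cN$. Each of them is exactly divisible by an odd power of an inert prime,
so by \eqref{inert} the corresponding coefficients vanish on $\Theta$. By Theorem
\ref{dimension}, the forms in $\Theta$ whose coefficients vanish on all of $\cN$ make
up a space of dimension at least $k+1$. By Theorem \ref{quotient}, at least $k$
non-gaps are at most $g$, and so at least $k$ gaps exceed $g$. Table 1 gives
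$|\cN|\ge h/4-1$. The bounds of Siegel and Burgess now show that
$k=(1/2+o(1))|\cN|\ge(1/8-o(1))h$.

We turn to \eqref{wtbound}. By Theorem \ref{main}, we may assume that $p$ is large.
The weight is the number of pairs consisting of a non-gap and a larger gap. A non-gap
$j$ is exceeded by at least $g-j$ gaps. Hence, by Theorem \ref{quotient}, if $\Theta$
contains forms of distinct orders $n<N$, then
\begin{equation}\label{wtsum}
\wt(\infty)\ge\sum_n\frac{n-B}m,
\end{equation}
where the sum is over these orders.

Let $A=(p/4)^{1/3}$, and let $1<a\le A$ with $a\equiv1\pmod{12}$. Each of the
$R(a)/2$ pairs $\pm b$ of solutions of $b^2\equiv-p\pmod a$ gives, by Theorem
\ref{family}, a form of order $m(p+x^2)/(24a)$, where $0<x<2a$ and
$x\equiv\pm b\pmod a$. All these orders are distinct. Indeed, if
$(p+x^2)/a=(p+x'^2)/a'$, then
$$p\,|a-a'|=|ax'^2-a'x^2|<4A^3=p,$$
so that $a=a'$ and $x=x'$. Since $B\le6h=o(p/A)$, we deduce from \eqref{wtsum} that
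\begin{equation}\label{wtR}
\wt(\infty)\ge\frac p{100}
\sum_{\substack{p^{3/10}<a\le A\\ a\equiv1\,(\mathrm{mod}\,12)}}\frac{R(a)}a .
\end{equation}

It remains to estimate this sum. For $a$ prime to $6p$, we have
$R(a)=\sum_{uv=a}\mu^2(u)\chi(v)$. Let $p^{3/10}\le X\le A$ and $Y=p^{27/100}$, and
write
$$T(X)=\sum_{\substack{a\le X\\ a\equiv1\,(\mathrm{mod}\,12)}}R(a)
=\sum_{\substack{uv\le X\\ uv\equiv1\,(\mathrm{mod}\,12)}}\mu^2(u)\chi(v).$$
Summing first over $v$ and using Burgess's bound, we find that the terms with $v>Y$
contribute $O(Xp^{-\omega}\log p)$. Each reduced class modulo $12$ contains
$3Z/(4\pi^2)+O(\sqrt Z)$ squarefree integers up to $Z$. So the terms with $v\le Y$
contribute
$$\frac{3X}{4\pi^2}\sum_{\substack{v\le Y\\ \gcd(v,6)=1}}\frac{\chi(v)}v+O(\sqrt{XY}).$$
By partial summation, with Burgess's bound for $v\le p^2$ and the periodicity of
$\chi$ for $v>p^2$, extending the last sum to infinity changes it by
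$O(p^{-\omega}\log p)$. In view of Siegel's bound, we conclude that
$$T(X)=(1+o(1))\,\kappa L(1,\chi)X$$
uniformly in $X$, where
$$\kappa=\frac3{4\pi^2}\left(1-\frac{\chi(2)}2\right)
\left(1-\frac{\chi(3)}3\right)\ge\frac1{4\pi^2}.$$
Another partial summation shows that the sum in \eqref{wtR} is
$(1/30+o(1))\kappa L(1,\chi)\log p$. Hence
$$\wt(\infty)\gg p\,L(1,\chi)\log p\gg h\sqrt p\,\log p.$$
Siegel's bound then gives $\wt(\infty)\gg_\epsilon p^{1-\epsilon}$.
\end{proof}

\begin{Remark}{\rm
The constant in \eqref{wtbound} is ineffective, since Siegel's bound is. As
$g\sim p/24$, the inequality says that $\wt(\infty)/g\gg L(1,\chi)\log p$. We have
not proved an upper bound of the same size. Such a bound would have to take account
of the forms in $\cM$ that lie outside $\Theta$, and Theorem \ref{extra} shows that
these do occur.}
\end{Remark}

\end{document}
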